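\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\grad}{\operatorname{grad}}

\title{Linear Confinement from Supergravity\\ for Wilson Loops of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The area law for large smooth Wilson loops of arbitrary shape, with its perimeter and curvature corrections, is proved for the classical string in confining supergravity backgrounds. In Hailu's D7-brane background the coefficients, and the quark-antiquark potential at every separation, are obtained in closed form.
\end{abstract}

\tableofcontents

\section{Introduction}

The Regge trajectories of hadrons and the results of lattice simulations both indicate that a quark and an antiquark are joined by a flux tube of constant tension. Wilson expressed this as an area law for the loop operator \cite{Wilson}. In its strong form the law says that, when a loop of any shape is dilated, $-\ln\langle W\rangle$ grows as the tension times the least area spanning the loop \cite{LN}. Effective string theory organizes the corrections \cite{LW,AF,Pob}, but it leaves some coefficients free. For static quarks the first one beyond the tension and the quark mass is the boundary coefficient $b_2$ \cite{AF,AH}, which has been measured on the lattice \cite{Billo}.

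Gauge/gravity duality turns the Wilson loop into a minimal surface problem \cite{Mal}, and confining backgrounds were constructed in \cite{Witten,KS,MN}. Hailu proposed a D7-brane background for pure $\mathcal N=1$ $SU(N)$ gauge theory \cite{H1} and found in it the potential $E=L/2\pi$ at large separation $L$ \cite{H2}. The strongest general result we know is the theorem of Kinar, Schreiber and Sonnenschein \cite{KSS}. For an infinite rectangle it gives the linear term, the constant term and the size of the remainder, and this analysis is still the standard test of confinement \cite{EP,Aramini}. Circular loops have also been studied \cite{SL}. In these works a symmetry reduces the problem to an ordinary differential equation. Aharony and Field computed $b_2$ for holographic strings ending on D-branes in the confining region and left the case of Wilson lines open \cite{AF}. Large-size expansions for the related problem of entanglement entropy were developed in \cite{LM}.

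In this letter no symmetry is assumed. For a smooth loop $C$ of size $\lambda$, the least Nambu-Goto action $S$ is shown to be
\begin{equation}\label{main}
2\pi S=f_0|\Sigma|+\mu|C|-\nu\oint_C k_g\,ds
-\oint_C\Big(\gamma K+\frac{\beta_g}{2}k_g^2+\frac{\beta_n}{2}k_n^2\Big)ds+O(\lambda^{-2}).
\end{equation}
Here $\Sigma$ is the least-area surface spanning $C$ in flat space, $K$ is its Gauss curvature, and $k_g$, $k_n$ are the geodesic and normal curvatures of $C$ in $\Sigma$. The four terms are of order $\lambda^2$, $\lambda$, $1$ and $\lambda^{-1}$, and the coefficients are explicit integrals of the warp factor.

The first three terms are proved, with error $o(1)$, for disc worldsheets and loops in $\R^4$ under a regularity condition that every real-analytic loop satisfies (Theorem \ref{T2}). The whole formula is proved, against worldsheets of every genus, for a class of loops in $\R^3$ that contains all smooth planar loops (Theorem \ref{T3}). The coefficient $\gamma$ gives the classical value of $b_2$ for Wilson lines. We have not found the curvature terms, or a proof of the first two terms for general shapes, in the literature.

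The lower bounds use calibrations \cite{HL}, which were applied to supersymmetric Wilson loops in \cite{DGGM}. The slicing in section \ref{s:cal} is in the spirit of \cite{LMo}.

\section{Background geometry}

We set $\alpha'=1$ and work in Euclidean signature. The string-frame metric is
\begin{equation}\label{metric}
ds^2=f(z)\,(dx^2+dz^2)+ds^2_{\rm int},\qquad x\in\R^4,\quad 0\le z\le z_*<\infty .
\end{equation}
The quarks sit at $z=z_*$, at a fixed internal position. The term $ds^2_{\rm int}$ is nonnegative and vanishes along the radial line through that position. We assume that
\begin{itemize}
\item $f$ is continuous and nondecreasing on $[0,z_*)$, with $f_0=f(0)>0$ and $\int_0^{z_*}f\,dz<\infty$;
\item near $z=0$, $f-f_0$ lies between two positive multiples of $z^2$.
\end{itemize}
The second condition is the case $k=2(j+1)$ of \cite{KSS}. The backgrounds of \cite{Witten,KS,MN} are of this type when the quarks are at a finite radius. So is the metric of \cite{H1,H2}, which we take as given. There $f=(1-a^2\rho^2)^{-1/2}$ and $dz=d\rho/f$, with $a=g_sN/2\pi$. Putting $a\rho=\sin\theta$,
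\begin{equation}\label{hailu}
f=\sec\theta,\qquad dz=\frac1a\cos^2\theta\,d\theta,\qquad 0\le\theta\le\frac\pi2 .
\end{equation}

Dropping $ds^2_{\rm int}$ cannot increase an area, and our trial surfaces do not move in the internal space. We may therefore forget that space and minimize
\begin{equation}
I=2\pi S=\int f\,dA ,
\end{equation}
where $dA$ is the area element of the flat metric $dx^2+dz^2$. A worldsheet is a map of a compact connected oriented surface, Lipschitz in $x$ and $\rho=\int_0^zf\,dz$, whose boundary runs once around $C$ at $z=z_*$. It may have overhangs and self-intersections.

The background enters through $p=\sqrt{f^2-f_0^2}$ and
\begin{equation}
w=\int_0^z p\,dz,\quad b=\int_0^z\frac wp\,dz,\quad \tilde b=\int_0^z\frac bp\,dz,\quad
B_j=\int_0^z\frac{w^2}{p^j}\,dz\quad(j=1,3).
\end{equation}
These integrals are $C^1$ functions of $\rho$, so Stokes' theorem applies to forms built from them. Their values at $z=z_*$ define the coefficients in (\ref{main}):
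\begin{equation}\label{coef}
\mu=w,\qquad \nu=f_0b,\qquad \gamma=f_0^2\tilde b,\qquad \beta_n=B_1,\qquad \beta_g=B_1+f_0^2B_3 .
\end{equation}
We write $M$ for positive constants that do not depend on the size of the loop. The assumptions on $f$ give
\begin{equation}\label{est}
p\ge \frac zM,\qquad w\le zp,\qquad w\le Mz^2,\qquad z^2f\le M(f-f_0).
\end{equation}
It follows that $b,\tilde b,B_j$ are $O(z^2)$ and their $z$-derivatives are $O(z)$.

\section{Linear confinement}

\subsection{A quark-antiquark pair}

We begin with static sources at distance $L$ in the background (\ref{hailu}). Then $2\pi E$ is the infimum of $\int f\,dl$ over paths joining them, with $dl^2=dx^2+dz^2$. Time dependence gains nothing. By the coarea formula, the action of a worldsheet periodic in time is at least the time integral of the weighted lengths of its slices, and almost every slice joins the two sources.

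Let $z_0$ be the least value of $z$ on a path, and let $c=f(z_0)$. The Cauchy-Schwarz inequality gives $f\,dl\ge c\,|dx|+\sqrt{f^2-c^2}\,|dz|$, so
\begin{equation}\label{stat}
\int f\,dl\ge cL+2w_c,\qquad w_c=\int_{z_0}^{z_*}\sqrt{f^2-c^2}\,dz .
\end{equation}
Write $c=\coth\zeta$, so that $a\rho=\sech\zeta$ at $z_0$. Then
\begin{equation}
w_c=\frac ca\int_{\sech\zeta}^1\sqrt{Y^2-\sech^2\zeta}\;dY=\frac1{2a}\Big(1-\frac{2\zeta}{\sinh2\zeta}\Big),
\end{equation}
\begin{equation}
L(\zeta)\equiv-2\frac{dw_c}{dc}=\frac1a\Big[\zeta\,(1+\tanh^2\zeta)-\tanh\zeta\Big].
\end{equation}
Since $aL'(\zeta)=2\tanh\zeta\,(\tanh\zeta+\zeta\sech^2\zeta)>0$, the function $L(\zeta)$ increases from $0$ to $\infty$. The bound (\ref{stat}) has $c$-derivative $L-L(\zeta)$, so it is smallest at the unique $\zeta$ with $L(\zeta)=L$. The U-shaped path with $|dx/dz|=c/\sqrt{f^2-c^2}$ has width $L(\zeta)$ and attains the bound. This proves the following.

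\begin{theorem}\label{T1}
In the background (\ref{hailu}), the least energy at every separation is given by
\begin{equation}
E=\frac{\zeta\tanh\zeta}{\pi a},\qquad aL=\zeta\,(1+\tanh^2\zeta)-\tanh\zeta,\qquad 0<\zeta<\infty .
\end{equation}
\end{theorem}

The force is $\coth\zeta/2\pi$, and at large $L$
\begin{equation}
2\pi E=L+\frac1a-\frac2a\,e^{-1-aL}\,(1+o(1)).
\end{equation}
The calculation in \cite{H2} uses $c=1$, which is the profile for $L=\infty$, with a cutoff. Its slope is confirmed, while its additive constant $1$ is replaced by $1/a$.

\subsection{A trial worldsheet}\label{s:up}

We return to the general metric (\ref{metric}). Fix a smooth embedded closed curve $C_1\subset\R^4$ and let $C=\lambda C_1$, with $\kappa=1/\lambda$ small. Auxiliary objects are chosen once for $C_1$ and then dilated, so each $x$-derivative of them costs a factor $\kappa$.

Let $\Sigma$ be a smooth minimal surface spanning $C$, without branch points on the boundary. Near the boundary it has a parameterization $X(s,t)$, where $s$ is arclength on $C$ and $t\in[0,\ell]$ is geodesic distance from $C$, with $\ell$ a small fixed multiple of $\lambda$. Its metric is $dt^2+J^2ds^2$, where
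\begin{equation}\label{J}
J=1-k_gt-\tfrac12Kt^2+O(\kappa^3t^3)
\end{equation}
and $K$ is evaluated on $C$. The curvature vector of $C$ is $k=k_gn+k_\perp$, where $n$ is the inward conormal and $|k_\perp|=k_n$. Extend $k_\perp$ by parallel transport in the normal bundle along the $t$-lines.

For a straight Wilson line the string is at height $z=Z(y)$ at distance $y$ from the line, where $Z(0)=z_*$ and $Z'=-p/f_0$. By (\ref{est}), $Z$ decays exponentially. Regard $f,p,w$ as functions of $y$ and define
\begin{equation}
\phi_g(y)=\int_0^y\frac{wf^2}{f_0p^2}\,dy,\qquad \phi_n(y)=\int_0^y\frac{w}{f_0}\,dy .
\end{equation}
The derivative $\phi_g'$ is bounded and $\phi_n'$ decays exponentially. Let $\eta(y)$ be a smooth cutoff equal to $1$ for $y\le\ell/2$ and to $0$ near $y=\ell$. The trial worldsheet is
\begin{equation}
x=X(s,t)+\eta\,\phi_n\,k_\perp(s,t),\qquad t=y+\eta\,\phi_g\,k_g(s),\qquad z=\eta\,Z(y)
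\end{equation}
for $y\le\ell$, continued by the rest of $\Sigma$ at $z=0$. We have $\partial_yt=1+O(\kappa)$. The worldsheet is Lipschitz when $\rho$ replaces $y$ as a parameter near $y=0$.

Let $P=|\partial_sx\wedge\partial_yx|$ and $Q=|\partial_sx|$. The projection to $\R^4$ is the graph over $\Sigma$ of the normal field $\xi=\eta\phi_nk_\perp$. Both $\xi$ and $\nabla^\perp\xi$ are $O(\kappa)$, as is the second fundamental form. Since $\Sigma$ is minimal, the Jacobian of the graph is
\[
1+\tfrac12|\nabla^\perp\xi|^2+O(\kappa^4)=1+\tfrac12k_n^2\phi_n'^2+O(\kappa^3\phi_n'+\kappa^4).
\]
The total projected area is therefore
\begin{equation}\label{proj}
|\Sigma|+\frac12\oint k_n^2\,ds\int_0^\infty\phi_n'^2\,dy+O(\kappa^2).
\end{equation}

For $y\ge\ell/2$, the difference between $f\,dA$ and $f_0P\,ds\,dy$ is exponentially small in $\lambda$. For $y\le\ell/2$, the component of $\partial_sx$ along $\partial_sX$ is $J-k_n^2\phi_n+O(\kappa^3(1+y))$, and its other components are $O(\kappa^2(1+y))$. With (\ref{J}) this gives
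\begin{align}
Q&=1-k_gy-\tfrac12Ky^2-k_g^2\phi_g-k_n^2\phi_n+O(\kappa^3(1+y)^3),\\
P/Q&=1+k_g\phi_g'+O(\kappa^2).
\end{align}

The action density in this region is $Q\,G(P/Q)$, where $G(q)=f\sqrt{q^2+p^2/f_0^2}$. We have
\[
G(1)=f_0+\frac{p^2}{f_0},\qquad G'(1)=f_0,\qquad G''(1)=\frac{f_0p^2}{f^2},
\]
and $|G'''|\le Mp^2$ near $q=1$. Hence
\begin{equation}\label{dens}
f\,dA=\Big\{f_0P+\frac{p^2}{f_0}\,Q\,\Big[1+\frac{f_0^2}{2f^2}k_g^2\phi_g'^2+O(\kappa^3)\Big]\Big\}\,ds\,dy .
\end{equation}
The measure $(p^2/f_0)\,dy$ is $dw$, taken over $0\le w\le\mu$, and all moments of $y$ with respect to it are finite. If $g(0)=0$, integration by parts gives $\int g\,dw=f_0\int g'(y)\,(w/p)\,dz$. Using this, and one more integration by parts for $y^2$,
\begin{equation}\label{mom}
\begin{gathered}
\int y\,dw=\nu,\qquad \int\frac{y^2}{2}\,dw=\gamma,\\
\int\phi_g\,dw=\int\frac{f_0^2\phi_g'^2}{f^2}\,dw=\beta_g,\qquad
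\int\phi_n\,dw=f_0\int_0^\infty\phi_n'^2\,dy=\beta_n .
\end{gathered}
\end{equation}
We now integrate (\ref{dens}), using (\ref{proj}) for the first term. The errors are $O(\kappa^3)$ per unit length of $C$. Thus the trial worldsheet, which has the topology of $\Sigma$, has
\begin{equation}\label{upper}
I=f_0|\Sigma|+\oint\Big(\mu-\nu k_g-\gamma K-\frac{\beta_g}2k_g^2-\frac{\beta_n}2k_n^2\Big)ds+O(\kappa^2).
\end{equation}
It remains to show that no worldsheet does better.

\subsection{Loops in four dimensions}

In this subsection worldsheets are discs, as in the planar limit, and $A(C)$ is the least area of a disc spanning $C$ in flat $\R^4$. The idea is to project the worldsheet to $\R^4$ obliquely, so that its boundary moves along the curvature vector.

Extend the unit tangent of $C$ to a smooth compactly supported vector field $\tau$ with $|\tau|\le1$, and regard $\tau$ also as a one-form. Define a vector field $V$ by $V\cdot e=d\tau(\tau,e)$, that is, $V=(\tau\cdot\partial)\tau-\frac12\grad|\tau|^2$. Since $|\tau|$ is maximal on $C$, we have $V=k$ there. Also $d\tau$ and $V$ are $O(\kappa)$, and $\partial V=O(\kappa^2)$. The projection is
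\begin{equation}
\Phi(x,z)=x+b(z)V(x).
\end{equation}
We claim that every unit simple two-vector $\Pi$ at $(x,z)$ satisfies
\begin{equation}\label{point}
f_0\,|\Phi_*\Pi|+d(w\tau)(\Pi)\le f\,(1+M\kappa^2z^2).
\end{equation}

Write $\Pi=(\cos\alpha\,e_1+\sin\alpha\,\partial_z)\wedge e_2$, with $e_1,e_2$ orthonormal in $\R^4$ and $0\le\alpha\le\pi/2$. Put $v=\cos\alpha\,e_1+\sin\alpha\,(w/p)V$. Then
\begin{equation}
|\Phi_*\Pi|\le|v|+O(\kappa^2z^2),\qquad
d(w\tau)(\Pi)=p\sin\alpha\;\tau\cdot e_2+w\cos\alpha\;d\tau(e_1,e_2).
\end{equation}
At $z=0$ the claim is immediate. For $z>0$ there are two cases.

Suppose first that $\sin\alpha\ge p/2f$. Let $r=e_2-\tau$ and $q=(w/p)\,V\cdot e_1$. We have $\tau\cdot e_2\le1-\frac12|r|^2$ and $d\tau(e_1,e_2)=-V\cdot e_1+d\tau(e_1,r)$. Therefore
\[
d(w\tau)(\Pi)\le p\,(\sin\alpha-q\cos\alpha)+\Big[M\kappa w|r|-\tfrac12p\sin\alpha\,|r|^2\Big].
\]
The bracket is at most $M^2\kappa^2w^2/(2p\sin\alpha)\le M^2\kappa^2fz^2$. The terms linear in $q$ cancel in
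\[
|v|^2+(\sin\alpha-q\cos\alpha)^2=1+O(\kappa^2z^2).
\]
Since $f_0^2+p^2=f^2$, the Cauchy-Schwarz inequality now gives (\ref{point}).

Suppose instead that $\sin\alpha<p/2f$. Then
\[
f_0|v|+d(w\tau)(\Pi)\le f_0\cos\alpha+p\sin\alpha+M\kappa pz .
\]
The unit vectors $(\cos\alpha,\sin\alpha)$ and $(f_0,p)/f$ are at least $p/2f$ apart, so $f_0\cos\alpha+p\sin\alpha\le f-p^2/8f$. Finally $M\kappa pz-p^2/8f\le2M^2\kappa^2fz^2$. This proves (\ref{point}).

Integrate (\ref{point}) over a worldsheet. Its image under $\Phi$ spans the displaced loop $C'=C+(\nu/f_0)k$, and $\int d(w\tau)=\mu|C|$ by Stokes' theorem. By (\ref{est}), $\int fz^2dA\le M\int(f-f_0)\,dA\le M(I-f_0A(C))$. Hence
\[
I+M\kappa^2\,(I-f_0A(C))\ge f_0A(C')+\mu|C| .
\]
The annulus between $C$ and $C'$ has area $O(1)$, so $A(C')=A(C)+O(1)$. If $I<f_0A(C')+\mu|C|$, it follows that $I-f_0A(C)=O(\lambda)$. In either case,
\begin{equation}\label{lower1}
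I\ge f_0\,A\Big(C+\frac{\nu}{f_0}k\Big)+\mu|C|-O(\kappa).
\end{equation}
Nothing about the flat minimal surface has been assumed in this bound.

To expand $A(C')$ we use the envelope argument of \cite{Danskin} and the following facts about Plateau's problem for a smooth embedded curve \cite{DHS}. The least area of a spanning disc equals the least Dirichlet energy $\mathcal D[X]=\frac12\int|\partial X|^2$. Minimizers are harmonic, weakly conformal and smooth up to the boundary, with finitely many branch points. Once the images of three boundary points are fixed, every minimizing sequence has a subsequence that converges weakly in $H^1$ to a minimizer.

Undo the dilation, so that $A(C')=\lambda^2A(\Psi_\delta C_1)$, where $\Psi_\delta=\mathrm{id}+\delta V_1$, $\delta=\nu/(f_0\lambda^2)$, and $V_1$ is the field $V$ for $C_1$. Let $Y_\delta$ be a minimizer for $\Psi_\delta C_1$, and normalize it so that $X_\delta=\Psi_\delta^{-1}\circ Y_\delta$ obeys a fixed three-point condition. The maps $\Psi_\delta^{\pm1}$ change energies by a factor $1+O(\delta)$, so $\mathcal D[X_\delta]\to A(C_1)$. Every sequence $\delta\to0$ thus has a subsequence on which $X_\delta$ converges to a minimizer $X$. The convergence is strong in $H^1$ because the energies converge. Along this subsequence,
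\begin{align}
A(\Psi_\delta C_1)&=\mathcal D[X_\delta]+\delta\int\partial X_\delta\cdot\partial(V_1\circ X_\delta)+O(\delta^2)\nonumber\\
&\ge A(C_1)+\delta\int\partial X\cdot\partial(V_1\circ X)+o(\delta).
\end{align}
Because $X$ is harmonic and conformal, Green's formula turns the last integral into $-\oint k\cdot n\,ds=-\oint k_g\,ds$. This quantity is invariant under dilation. The same compactness shows that $\oint k_g\,ds$ attains a maximum on the set of least-area discs. Therefore
\[
f_0A(C')\ge f_0A(C)-\nu\max\oint k_g\,ds-o(1).
\]
Combining this with (\ref{lower1}), and applying (\ref{upper}) to a maximizing disc, we obtain the following.

\begin{theorem}\label{T2}
Let $C_1$ be a smooth embedded closed curve in $\R^4$ whose least-area discs have no boundary branch points. As $\lambda\to\infty$, the infimum of the action over discs spanning $C=\lambda C_1$ is
\begin{equation}
2\pi S=f_0A(C)+\mu|C|-\nu\max_\Sigma\oint k_g\,ds+o(1),
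\end{equation}
where $\Sigma$ runs over the least-area discs spanning $C$ in flat space. The lower bound holds without the condition on branch points.
\end{theorem}

The condition holds for every real-analytic loop \cite{White}. By the Gauss-Bonnet theorem,
\[
\oint k_g\,ds=2\pi(1+m)+\int_\Sigma|K|\,dA ,
\]
where $m$ is the total order of the interior branch points. So the constant term is at most $-2\pi\nu$, with equality exactly for planar loops. When several flat discs have the same least area, the one with the largest $\oint k_g\,ds$ controls the action.

\subsection{The next order}\label{s:cal}

Now let $C\subset\R^3$ bound a smooth compact embedded oriented surface $\Sigma$. We call $\Sigma$ \emph{calibrated} if there are a closed convex set $\mathcal B\subset\R^3$ containing $\Sigma$ and a smooth divergence-free field $\mathbf N$ on $\R^3$, such that $|\mathbf N|\le1$ on $\mathcal B$ and $\mathbf N$ is the unit normal along $\Sigma$. The flux form $\Omega$ of $\mathbf N$ is closed, so its integral over any surface spanning $C$ is $|\Sigma|$. The nearest-point projection $\R^4\to\mathcal B$ fixes $C$ and does not increase lengths. Hence $\Sigma$ minimizes area, and we need only consider worldsheets in $\mathcal B\times[0,z_*]$.

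Every smooth planar loop bounds a calibrated surface, with $\mathbf N$ constant. So does every smooth loop that is a graph over a closed plane curve of positive curvature. Such a loop bounds a minimal graph that is smooth up to the boundary \cite{GT}. Its unit normal, extended vertically, is divergence-free on the solid cylinder $\mathcal B$. To extend it to $\R^3$, write it as a curl and extend the potential.

Continue $\Sigma$ and its coordinates $(s,t)$ smoothly a little across $C$, and flow along $\mathbf N$ for a time $\xi$. This gives coordinates $(s,t,\xi)$ on a tube $t^2+\xi^2\le\ell^2$, after decreasing $\ell/\lambda$ if necessary. Since $\Omega$ is closed and annihilates $\mathbf N$,
\[
\Omega=j(s,t)\,ds\wedge dt,\qquad j=J\ \text{ for }t\ge0 .
\]
Let $\nabla$ be the gradient within the slices $s={\rm const}$ of $\R^3$, and define
\begin{equation}
h=\frac1{|\grad s|},\qquad D=\frac jh\,\nabla t .
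\end{equation}
The vector field $D$, which we also use as a derivative, has $|D|=|\mathbf N|\le1$ on $\mathcal B$. The function $h$ is bounded above and below on the tube.

For any function $U(x,z)$ supported in the tube, the form $\omega=f_0\Omega+d(U\,ds)$ is closed. In the tube it equals $ds\wedge(f_0j\,dt-dU)$, so its norm in the flat metric is given by
\begin{equation}
|\omega|^2=f_0^2|D|^2+\frac{H[U]}{h^2},\qquad H[U]=-2f_0h\,DU+|\nabla U|^2+(\partial_zU)^2 .
\end{equation}
If $H[U]\le p^2h^2$, then $|\omega|\le f$ on $\mathcal B\times[0,z_*]$. Stokes' theorem then gives, for worldsheets of any genus,
\begin{equation}\label{calib}
I\ge f_0|\Sigma|+\oint_C U(x,z_*)\,ds .
\end{equation}

We first solve $H=p^2h^2$ through second order in $\kappa$. Take
\begin{equation}\label{U}
\begin{gathered}
U_0=hw+f_0\,b\,Dh+u,\\
u=f_0^2\,\tilde b\,D^2h-\frac1{2h}\Big[B_1|\nabla h|^2+f_0^2B_3\,(Dh)^2\Big].
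\end{gathered}
\end{equation}
By (\ref{est}), $\partial_zu=O(\kappa^2z)$ and $\nabla u=O(\kappa^3z^2)$. Up to errors $O(\kappa^3z^2)$, uniformly on the tube,
\begin{align*}
(\partial_zU_0)^2&=p^2h^2+2f_0hw\,Dh+f_0^2\frac{w^2}{p^2}(Dh)^2+2hp\,\partial_zu,\\
-2f_0h\,DU_0&=-2f_0hw\,Dh-2f_0^2hb\,D^2h,\\
|\nabla U_0|^2&=w^2|\nabla h|^2 .
\end{align*}
The definition of $u$ gives, exactly,
\[
2hp\,\partial_zu=2f_0^2hb\,D^2h-w^2|\nabla h|^2-f_0^2\frac{w^2}{p^2}(Dh)^2 .
\]
Adding the three lines, $H[U_0]=p^2h^2+O(\kappa^3z^2)$.

Next we cut $U_0$ off and absorb the error. Let $r^2=(t^2+\xi^2)/\ell^2$. Choose a smooth $\chi\ge0$, supported inside the tube, with $\chi=1-r^4$ for $r\le\frac12$ and $\chi\le\frac{15}{16}$ elsewhere. Then $|\nabla\chi|\le M\kappa(1-\chi)^{3/4}$. Put
\[
U=\psi\,U_0,\qquad \psi=(1-M_0\kappa^3)\,\chi ,
\]
with $M_0$ to be chosen and $M_0\kappa^3\le1$. Since $\psi^2\le\psi$ and $U_0,\nabla U_0=O(z^2)$, we have $H[U]\le\psi H[U_0]+Mz^2|\nabla\chi|$. Using $p\ge z/M$ and $2(1-\psi)\ge(1-\chi)+M_0\kappa^3$,
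\begin{equation}
H[U]-p^2h^2\le z^2\Big[M\kappa^3+M\kappa(1-\chi)^{3/4}-\frac{(1-\chi)+M_0\kappa^3}{M}\Big],
\end{equation}
where $M$ does not depend on $M_0$. By Young's inequality, $M\kappa(1-\chi)^{3/4}\le(1-\chi)/M+O(\kappa^4)$. The bracket is therefore negative for a large fixed $M_0$ and all small $\kappa$, and (\ref{calib}) applies.

It remains to evaluate $U_0$ on $C$. Along $\Sigma$ the metric of $\R^3$ is $J^2ds^2+dt^2+d\xi^2$, so $h=J$ and $D=\partial_t$ there. On $C$ we also have $\partial_\xi h=\partial_sx\cdot\partial_s\mathbf N=-k\cdot\mathbf N$, because the off-diagonal metric components vanish at $\xi=0$ and enter $h$ only quadratically. With (\ref{J}), on $C$,
\[
h=1,\qquad Dh=-k_g,\qquad D^2h=-K,\qquad |\nabla h|^2=k_g^2+k_n^2 .
\]
Substituting in (\ref{U}) and using (\ref{coef}),
\[
U(x,z_*)=\mu-\nu k_g-\gamma K-\frac{\beta_g}2k_g^2-\frac{\beta_n}2k_n^2+O(\kappa^3).
\]
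Thus the lower bound (\ref{calib}) agrees with (\ref{upper}).

\begin{theorem}\label{T3}
Let $C_1\subset\R^3$ bound a calibrated surface $\Sigma_1$. Then the infimum of the action over worldsheets of all genera spanning $C=\lambda C_1$ is given by (\ref{main}), with $\Sigma=\lambda\Sigma_1$ and the coefficients (\ref{coef}).
\end{theorem}

\subsection{The coefficients}

Let $\tau_g$ be the geodesic torsion of $C$, which is the rate at which the tangent plane of $\Sigma$ twists about the loop. Minimality gives $K=-k_n^2-\tau_g^2$ on $C$. The term of order $1/\lambda$ in (\ref{main}) is then
\begin{equation}
\oint\Big[\gamma\,\tau_g^2+\Big(\gamma-\frac{\beta_n}2\Big)k_n^2-\frac{\beta_g}2k_g^2\Big]ds .
\end{equation}
Along a straight part of the loop only the first term survives. There $\tau_g=|\partial_0\partial_1X|$ to leading order in the transverse displacement $X$. This is the boundary operator $b_2(\partial_0\partial_1X)^2$ of \cite{AF}. Matching the classical actions, with $X$ and the worldsheet coordinates in string units and not rescaled by the tension, gives
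\begin{equation}
b_2=\frac{\gamma}{2\pi}=\frac1{4\pi}\int y^2\,dw>0 .
\end{equation}
By (\ref{mom}), the quark mass $\mu/2\pi$ and the coefficients $\nu$ and $b_2$ are fixed by the first three moments of a single positive measure. That measure is the excess energy of the string as a function of the distance from the quark.

In the background (\ref{hailu}) we have $p=\tan\theta$, $w=\sin^2\theta/2a$ and $b=(1-\cos^4\theta)/8a^2$. The remaining integrals are elementary:
\begin{equation}
\mu=\frac1{2a},\qquad \nu=\frac1{8a^2},\qquad \gamma=\frac5{96a^3},\qquad
\beta_g=\frac1{16a^3},\qquad \beta_n=\frac1{48a^3}.
\end{equation}
Thus, for the loops of Theorem \ref{T3},
\begin{equation}
2\pi S=|\Sigma|+\frac{|C|}{2a}-\frac1{8a^2}\oint k_g\,ds
+\frac1{96a^3}\oint\big(5\tau_g^2+4k_n^2-3k_g^2\big)ds+O(\lambda^{-2}).
\end{equation}
For a circle of radius $R$ this is $\pi R^2+\pi R/a-\pi/4a^2-\pi/(16a^3R)+O(R^{-2})$.

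\section{Conclusions}

The linear potential of \cite{H2,KSS} extends to an area law for smooth loops without symmetry, valid for the global minimum of the string action. The first correction is a perimeter term. The second is a negative constant fixed by the total curvature of the flat minimal surface. The third is a local integral along the loop, and it contains the boundary coefficient of the effective string.

The results concern the classical Nambu-Goto action in a given metric. Worldsheet fluctuations add a term in $\ln\lambda$ and correct the coefficients at relative order $\alpha'$. In the background of \cite{H1} the ultraviolet boundary is singular, so the coefficients other than $f_0$ may receive further corrections from that region. In noncompact backgrounds the quarks are held at a finite radius, and we have not shown that the errors are uniform as this radius grows.

For loops in $\R^4$ outside the class of Theorem \ref{T3}, the term of order $1/\lambda$ is established only as the upper bound (\ref{upper}). A matching lower bound for those loops, and the contribution of corners, remain open.

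\end{document}
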